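\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{lem}[thm]{\bf Lemma}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\cV}{{\cal V}}
\newcommand{\cW}{{\cal W}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cE}{{\cal E}}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\pa}{\partial}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\vph}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{\textbf{\Large Critical Polynomials for the Many-Body Lam\'e Equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the description of the algebraic spectrum of the Lam\'e equation
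to $N$ particles with coupling $\ell=n/N$. If $N$ and $n$ are coprime, the
algebraic eigenvalues are exactly the common zeros of $N-1$ polynomials
generated by an explicit recurrence. Each is $N$ times degenerate, and the
eigenfunctions are given by a determinantal formula. If $\ell$ is an
integer, they are non-degenerate, and are exactly the points where all the
Floquet multipliers of one ordinary differential equation coincide. These
results hold for every period lattice, and cover all $n$ when $N$ is prime.
\end{abstract}

\section{Introduction}

The many-body Lam\'e equation, also known as the eigenvalue problem of the
elliptic Calogero--Moser model \cite{OP83}, is
\begin{equation}\label{lame}
H\psi=\cE\psi\,,\qquad
H=-\sum_{i=1}^N\pa_{x_i}^2+2\ell(\ell+1)\sum_{i<j}\wp(x_i-x_j)\,.
\end{equation}
Here $\wp$ is the Weierstrass function of a lattice $\La$ with invariants
$g_2,g_3$, and $\psi$ depends only on the differences $x_i-x_j$. The operator
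$H/2$ belongs to a commuting family of operators of orders $2,\dots,N$. We
denote their joint eigenvalues by $E=(E_2,\dots,E_N)$, so that $\cE=2E_2$.
For $N=2$ one recovers the classical Lam\'e equation. It is solved in closed
form by the Lam\'e polynomials when $\ell$ is an integer, and by the
non-meromorphic Lam\'e functions when $\ell$ is a half-integer.

Ulyanov and Zaslavskii \cite{UZ92} obtained both kinds of solutions from an
$\mathfrak{sl}(2)$-module of dimension $2\ell+1$. Finkel, Gonz\'alez-L\'opez
and Rodr\'\i guez \cite{FGR} found a finer description. The energies are the
roots of \emph{critical polynomials} of lower degree, produced by a
recurrence which also yields the eigenfunctions. For half-integer $\ell$ a
single polynomial of degree $\ell+1/2$ suffices, each of its roots being
doubly degenerate. Later work on the two-body problem includes
\cite{Ma08,Vo18,EGMP}.

For $N\ge3$ the analogue of the module of \cite{UZ92} is known. Hasegawa
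\cite{Ha97} showed, already at the level of Ruijsenaars' difference operators,
that if $n=N\ell$ is a non-negative integer there is an invariant space of
theta functions of dimension $\binom{N+n-1}{n}$. He left the diagonalization
problem open. Sokolov and Turbiner \cite{ST15} wrote the three-body
Hamiltonian in terms of $\mathfrak{sl}(3)$ and considered the eigenvalues for
$n\le2$; see also \cite{MS17}. For integer $\ell$, the eigenfunctions with
\emph{generic} $E$ are given by the Bethe ansatz \cite{FV97,BEG97,CEO03}, which
does not apply to fractional $\ell$. A different truncation of the difference
operators was diagonalized in \cite{vDG}. To our knowledge, the eigenvalues on
Hasegawa's space and their degeneracies have not been determined for general
$N$ and $n$.

Our purpose is to carry the finer description of \cite{FGR} over to $N$
particles. Put $P(z)=z^N+E_2z^{N-2}+\dots+E_N$. We shall prove, for all $N$
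and $n$, that every eigenvalue on this space solves the bilinear equation
\begin{equation}\label{bil}
\si(\pa_w-\ell\,\pa_z)\,P(z)\,Q(w)\Big|_{w=z}=0
\end{equation}
for some monic polynomial $Q$ of degree $n$, where $\si$ is the Weierstrass
sigma function. Moreover, each eigenfunction is determined by its restriction
to a line, on which it satisfies an ordinary differential equation of order
$N$ (Theorem~\ref{gen}). For integer $\ell$ the eigenvalues are characterized
by the coincidence of the Floquet multipliers of that equation
(Theorem~\ref{int}). For coprime $N$ and $n$, which is the counterpart of the
half-integer case, Eq.~\eqref{bil} is also sufficient. We then obtain all the
relations among the commuting operators, the exact degeneracy, the number of
levels and a formula for the eigenfunctions (Theorem~\ref{cop}). When
$1<\gcd(N,n)<N$, which happens only for composite $N$, we prove
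Theorem~\ref{gen} but do not have a sufficient condition.

Several of our tools have antecedents. Equations of order $N$ of this type
arise in the separation of variables \cite{Sk95,Man01}, and restriction to a
line was used for Jack polynomials in \cite{KMS03}. A quantum spectral curve
and bilinear identities for transcendental $Q$-functions were derived from
gauge theory in \cite{GN23}. The telescoping sum of Section~3 is modelled on
the Wronski relation of Noumi and Sano \cite{NS21}. For $g_2=g_3=0$,
Eq.~\eqref{bil} reduces to $P^n=Q^N$, which was studied in \cite{FGS99} and
related to rational Cherednik algebras in \cite{Go13}.

In Section~2 we recall the commuting operators and their invariant space, and
show that the restriction on $\ell$ is necessary. Section~3 constructs the
critical polynomials. Sections~4 and~5 treat the integer and the coprime case,
and each ends with examples.

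\section{Algebraization of the many-body equation}

In this section $\ell$ is a complex number and $n=N\ell$. For $\om\in\La$ we
write
$$
\si(s+\om)=c_\om(s)\,\si(s)\,,\qquad c_\om(s)=\pm\e^{\eta(s+\om/2)}\,,
$$
where $\eta$ is the quasi-period of $\om$. By Legendre's relation,
$\langle\om,\om'\rangle=(\eta\om'-\eta'\om)/(2\pi\ii)$ is an integer, equal to
$\pm1$ on a basis of $\La$. Let $U_k$ be the space of entire functions with
$f(s+\om)=c_\om(s)^kf(s)$ for all $\om$. For $k\ge1$ it has the basis
$\si^k,\si^k\wp,\dots,\si^k\wp^{(k-2)}$, whose elements vanish at $0$ to
distinct orders not exceeding $k$. We denote by $\ep_i$ the unit vectors of
$\C^N$, by $\bar x$ the mean of the $x_i$, and by $e_j$ the elementary
symmetric polynomials.

Set $\De(x)=\prod_{i<j}\si(x_i-x_j)$ and $\xi_i=\pa_{x_i}-\ell\,\pa_{y_i}$, and
define
$$
[h]F(x)=\De(x)^{-1}\,h(\xi)\,\De(y)F(x)\Big|_{y=x}\,.
$$
With $t=-\ell\de$, the operators
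\begin{equation}\label{ruij}
R_k=[e_k(\e^{\de\xi})]=\sum_{|I|=k}\ \prod_{i\in I,\,j\notin I}
\frac{\si(x_i-x_j+t)}{\si(x_i-x_j)}\ \prod_{i\in I}\e^{\de\pa_{x_i}}
\end{equation}
commute with each other, by a theorem of Ruijsenaars \cite{Ru87}. Following
\cite{Ha97}, let $D_j=[e_j(\xi)]$ for $0\le j\le N$. We have
\begin{equation}\label{RK}
R_k=\sum_{j\le k}\binom{N-j}{k-j}K_j\,,\qquad
K_j=[e_j(\e^{\de\xi}-1)]=\de^j\bigl(D_j+O(\de)\bigr)\,,
\end{equation}
so the $D_j$ commute as well. Clearly $D_1=\sum_i\pa_{x_i}$, and since
$\nabla^2\log\De=-2\sum_{i<j}\wp(x_i-x_j)$,
\begin{equation}\label{gauge}
D_1^2-2D_2=\nabla^2-2\ell\sum_{i<j}\zeta(x_i-x_j)(\pa_{x_i}-\pa_{x_j})
+\ell^2\,\frac{\nabla^2\De}{\De}=-\De^{\ell}H\De^{-\ell}.
\end{equation}
Thus, writing $\psi=\De^{-\ell}F$, the joint eigenvalue problem is
\begin{equation}\label{joint}
D_jF=E_jF\,,\qquad 0\le j\le N\qquad(E_0=1,\ E_1=0)\,.
\end{equation}

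Consider next the operators
$$
\tau_{\om,i}F(x)=\e^{-n\eta(x_i-\bar x)}F(x+\om\ep_i)\,.
$$
They commute with every $D_j$. Indeed, $\De(y+\om\ep_i)$ is a constant
multiple of $\e^{N\eta(y_i-\bar y)}\De(y)$, and
$\e^{n\eta(x_i-\bar x)+N\eta(y_i-\bar y)}$ is annihilated by all the $\xi_j$.
From the definition,
\begin{equation}\label{heis}
\tau_{\om,i}\,\tau_{\om',j}
=\e^{2\pi\ii\,(n\de_{ij}-\ell)\langle\om,\om'\rangle}\,
\tau_{\om',j}\,\tau_{\om,i}\,.
\end{equation}

For integer $n$, the {\bf algebraic sector} $\cV$ is the space of entire
symmetric functions $F$ such that $D_1F=0$ and $\tau_{\om,i}F$ does not depend
on $i$. On $\cV$ we simply write $\tau_\om$. To identify this space, let
$$
\theta_x(z)=\prod_{i=1}^N\si(z+\bar x-x_i)\in U_N\,.
$$
By Abel's theorem, $x\mapsto\C\,\theta_x$ identifies the projective space of
$U_N$ with the quotient of the hyperplane $\bar x=0$ by the permutations and
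the translations $\om(\ep_i-\ep_j)$. Since
$\theta_{x+\om\ep_i}=\e^{\eta(x_i-x_j)}\theta_{x+\om\ep_j}$, the elements of
$\cV$ are the holomorphic sections of ${\cal O}(n)$, that is, the homogeneous
polynomials of degree $n$ in $\theta_x$. Hence $\cV=0$ for $n<0$. For
$n\ge0$, $\cV$ is the $\mathfrak{sl}(N)$-module spanned by the products
$\theta_x(z_1)\cdots\theta_x(z_n)$, and
\begin{equation}\label{dimV}
\dim\cV=\binom{N+n-1}{n}\,.
\end{equation}
By \eqref{heis}, each $\tau_\om$ preserves $\cV$. So does each $D_j$. Indeed,
if $F\in\cV$ then $\De\,D_jF$ is entire and antisymmetric, so $D_jF$ has no
pole on the hyperplanes $x_a=x_b$. The same remark applied to $\tau_\om F$
excludes poles on $x_a-x_b=\om$.

We call $E$ an {\bf algebraic eigenvalue} if the space $\cV_E$ of solutions of
\eqref{joint} in $\cV$ is not zero. For non-integer $\ell$, nothing is lost by
restricting attention to $\cV$:

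\begin{prop}
Let $\ell\notin\{0,1,2,\dots\}$, and suppose that \eqref{lame} has a solution
$\De^{-\ell}F$ with $F\ne0$ entire and $D_1F=0$. Then $n=N\ell$ is a positive
integer and $F\in\cV$.
\end{prop}

\begin{proof}
The part of $F$ which is odd under $x_a\leftrightarrow x_b$ solves the same
equation. If it is not zero, it vanishes on $x_a=x_b$ to some odd order $k$,
and the leading term of \eqref{gauge} gives $k(k-1-2\ell)=0$. This is excluded
by hypothesis, so $F$ is symmetric. The same applies to every function
obtained from $F$ by means of the $\tau_{\om,i}$. On these functions
$\tau_{\om,i}$ is therefore independent of $i$. Comparing the cases $i=j$ and
$i\ne j$ of \eqref{heis}, we find that $n$ is an integer. Thus $F\in\cV$, and
$n>0$.
\end{proof}

From now on $n$ is a positive integer, and $d=N/\gcd(N,n)$ is the denominator
of $\ell$.

\section{The critical polynomials}

We begin by restricting the eigenvalue problem to a line. Let
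$$
\chi_F(u)=\si(u)^{-n-1}F(u,0,\dots,0)\,,\qquad
Z=-(\ell+1)\,\pa_v-\pa_u\,.
$$

\begin{prop}\label{line}
If $F$ is entire and symmetric in $x_2,\dots,x_N$, then
\begin{equation}\label{opode}
\sum_{j=0}^NZ^{N-j}\,\si(v)\,\chi_{D_jF}(u)\Big|_{v=u}=0\,.
\end{equation}
\end{prop}

\begin{proof}
For small $\de\ne0$ we evaluate $R_kF$ at $x_1=u$ and at the point
$x'=(x_2,\dots,x_N)$ given by $x_j=-(j-1)t$. A term of \eqref{ruij} vanishes
if $j+1\in I$ and $j\notin I$ for some $j\ge2$. Only $I=\{1,\dots,k\}$ and
$I=\{2,\dots,k+1\}$ remain. The factors containing $u$ telescope, and we get
$$
R_kF(u,x')=\frac{\si(u+Nt)}{\si(u+kt)}\,f_{k-1}(u+\de)
+\frac{\si(u)}{\si(u+kt)}\,f_k(u)\,.
$$
Here $f_{-1}=f_N=0$, and for $0\le k<N$
$$
f_k(u)=F(u,x_2+\de,\dots,x_{k+1}+\de,x_{k+2},\dots,x_N)
\prod_{2\le i\le k+1<j}\frac{\si(x_i-x_j+t)}{\si(x_i-x_j)}\,.
$$
Since $Nt=-n\de$, the function $W(u)=\prod_{a=0}^n\si(u-a\de)^{-1}$ satisfies
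$W(u)\,\si(u+Nt)=W(u+\de)\,\si(u+\de)$. With $h_k=W\si f_k$ we thus have
$$
\si(u+kt)\,W(u)\,R_kF(u,x')=h_{k-1}(u+\de)+h_k(u)\,.
$$
Replacing $u$ by $u-k\de$ and taking the alternating sum gives
$$
\sum_{k=0}^N(-1)^k\,\si\bigl(u-k(\ell+1)\de\bigr)\,W(u-k\de)\,
R_kF(u-k\de,x')=0\,.
$$
Now substitute \eqref{RK}. By the symmetry of $F$, the function $\de^{-j}K_jF$
is holomorphic in $(x,\de)$ near $x=(u,0,\dots,0)$, $\de=0$, for $u\notin\La$.
For fixed $j$ the sum over $k$ is a finite difference of order $N-j$. It
equals $(-\de)^N$ times the $j$-th term of \eqref{opode}, up to
$O(\de^{N+1})$. Dividing by $\de^N$ and letting $\de\to0$ completes the proof.
\end{proof}

If $F$ also solves \eqref{joint}, then $\chi=\chi_F$ satisfies
\begin{equation}\label{ode}
P(Z)\,\si(v)\,\chi(u)\Big|_{v=u}=0\,.
\end{equation}
In terms of $\vph=\si^{\ell+1}\chi$, this becomes the {\bf reduced equation}
\begin{equation}\label{red}
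\sum_{k=0}^Na_k(u)\,P^{(k)}(-\pa_u)\,\vph=0\,,\qquad
\sum_{k\ge0}a_k(u)\,s^k=
\frac{\si\bigl(u-(\ell+1)s\bigr)\,\si(u)^\ell}{\si(u-s)^{\ell+1}}\,.
\end{equation}
Its coefficients are elliptic, with $a_0=1$, $a_1=0$ and
$a_2=-\frac12\ell(\ell+1)\wp$. For $N=2$ it is the Lam\'e equation. Its only
singularities are regular ones at the points of $\La$. Substituting
$\chi=u^s$ in \eqref{ode} gives the indicial equation
\begin{equation}\label{ind}
(s+n+1)\,s(s-1)\cdots(s-N+2)=0\,.
\end{equation}

The pole allowed by \eqref{ind} produces the polynomial $Q$. For $\chi$
meromorphic at $0$, let $Q_\chi(w)=\operatorname{Res}_{u=0}\e^{wu}\chi(u)$.
Integration by parts shows that, for any polynomial $p$,
\begin{align}
\operatorname{Res}_{u=0}\e^{zu}\Bigl(p(Z)\,\si(v)\chi(u)\Big|_{v=u}\Bigr)
&=\operatorname{Res}_{u=0}\e^{zu}\chi(u)\;p(z-\ell\pa_u)\,\si(u)\notag\\
&=\si(\pa_w-\ell\pa_z)\,p(z)\,Q_\chi(w)\Big|_{w=z}\,.\label{res}
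\end{align}
Write $Q(w)=\sum_{b=0}^nq_bw^{n-b}$ and $\si(u)=\sum_ks_ku^k/k!$. The first
non-zero coefficients are $s_1=1$, $s_5=-g_2/2$ and $s_7=-6g_3$. The
coefficient of $z^{N+n-1-j}$ in \eqref{bil} is
\begin{equation}\label{Bj}
B_j=\sum_{a+b+\alpha+\beta=j+1}s_{\alpha+\beta}\,(-\ell)^\alpha
\binom{N-a}{\alpha}\binom{n-b}{\beta}E_a\,q_b\,,
\end{equation}
where $0\le a\le N$ and $0\le b\le n$. We have $B_0=0$. For $1\le j\le n$,
$B_j$ is the sum of $-j\,q_j$ and of terms involving $q_0,\dots,q_{j-1}$. The
recurrence
\begin{equation}\label{rec}
q_0=1\,,\qquad B_1=\dots=B_n=0
\end{equation}
therefore defines polynomials $q_1(E),\dots,q_n(E)$. Inserting them in the
remaining coefficients, we obtain the {\bf critical polynomials}
\begin{equation}\label{crit}
C_j(E)=B_{n+j}\,,\qquad 1\le j\le N-1\,.
\end{equation}
Equation \eqref{bil} has a monic solution $Q$ of degree $n$ if and only if all
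the $C_j(E)$ vanish. If $E_a$, $g_2$, $g_3$ are given the weights $a$, $4$,
$6$, then $C_j$ is homogeneous of weight $n+j$.

These formulas say nothing about an eigenfunction that vanishes on the line,
and the main difficulty is to exclude this possibility. We shall use the
commuting Dunkl operators
$$
T_i=\pa_{x_i}-\ell\sum_{j\ne i}\frac{1-s_{ij}}{x_i-x_j}\,,
$$
where $s_{ij}$ exchanges $x_i$ and $x_j$. On symmetric power series at the
origin,
\begin{equation}\label{lead}
D_j=e_j(T)+\text{terms lowering the degree by less than }j\,.
\end{equation}
Indeed, the part of $D_j$ of degree $-j$ is obtained by replacing $\si(s)$ by
$s$. Both it and $e_j(T)$ act on symmetric functions as differential operators
of degree $-j$ with symbol $e_j(p)$, and they agree for $j=1,2$ by
\eqref{gauge}. Their difference thus commutes with $\sum_iT_i^2$, so its
principal symbol obeys $a(x+sp,p)=a(x,p)$. This symbol has negative degree in
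$x$, and letting $s\to\infty$ for generic $p$ shows that it is zero.

A polynomial annihilated by all the $T_i$ is called singular. We need two
known facts.

(S1) If $\ell$ is an integer, every singular polynomial is constant
\cite{DJO94}.

(S2) If $d\ge2$, every irreducible $S_N$-module of singular polynomials of
positive degree is labelled by a partition $(\pi_1,\dots,\pi_k)$ of $N$ with
$k\ge2$, $\pi_k<d$ and $d\mid\pi_i+1$ for $i<k$. It contains a polynomial of
degree $\ell\sum_{i<k}(\pi_i+1)$ in $x_1$. (See \cite{Du05}, Theorem~2 and the
main theorem.)

In (S2), the sum $\sum_{i<k}(\pi_i+1)$ is a multiple of $d$ greater than
$N-d$. Since $d\mid N$, it is at least $N$. The degree in question is
therefore at least $n$.

\begin{lem}\label{box}
Let $F\ne0$ be a symmetric polynomial. Suppose that $\ell$ is an integer, or
that $F$ has degree at most $n$ in each variable. Then $h(T)F(0)\ne0$ for some
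symmetric polynomial $h$.
\end{lem}

\begin{proof}
Let $\cN$ be the space of polynomials $G$ such that $h(T)G(0)=0$ for every
polynomial $h$. If the conclusion fails, averaging $h$ over $S_N$ shows that
$F\in\cN$. The space $\cN$ is graded, is stable under $S_N$ and the $T_i$, and
contains no non-zero constant. The same holds for its subspace $\cN'$ of
polynomials of degree less than $n$ in each variable. The elements of lowest
degree of either space are singular. Hence $\cN=0$ for integer $\ell$, by
(S1), and $\cN'=0$ otherwise, by (S2).

In the second case put $G_j=T_j\cdots T_1F\in\cN$, with $G_0=F$. This
polynomial is symmetric in $x_{j+1},\dots,x_N$, so that
$$
G_{j+1}=\pa_{x_{j+1}}G_j-\ell\sum_{i\le j}
\frac{1-s_{i,j+1}}{x_{j+1}-x_i}\,G_j\,.
$$
By induction, $G_j$ has degree less than $n$ in each of $x_1,\dots,x_j$, and
at most $n$ in the other variables. The same formula then shows that the
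coefficient of $x_{j+1}^{n-1}$ in $G_{j+1}$ is $n-j\ell$ times the coefficient
of $x_{j+1}^n$ in $G_j$. If $G_j\ne0$ and $j<N$, the latter coefficient is not
zero, by symmetry and because $\cN'=0$. Also $n-j\ell\ne0$ for $j<N$. It
follows that $G_N\ne0$. But $G_N\in\cN'$, a contradiction.
\end{proof}

\begin{prop}\label{nonv}
Let $\cW\ne0$ be a subspace of $\cV$ invariant under all the $\tau_\om$ and
$D_j$. Then $F(0)\ne0$ for some $F\in\cW$.
\end{prop}

\begin{proof}
In order to meet the degree bound of Lemma~\ref{box}, we restore the centre of
mass. Let $Y\cong U_{Nn}\otimes\cW$ be spanned by the functions
$f(\bar x)F(x)$ with $f\in U_{Nn}$ and $F\in\cW$. The operators
$G\mapsto c_\om(x_i)^{-n}G(x+\om\ep_i)$ define an action of $\La^N$ on
functions. On $Y$ they are equal to $t_\om\otimes\tau_\om$, where
$$
t_\om f(s)=c_\om(s)^{-n}f(s+\om/N)
$$
preserves $U_{Nn}$ by Legendre's relation. They do not depend on $i$, and
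their product over $i$ is the identity of $Y$. We thus have an action of
$\La/N\La$ on $Y$.

Conjugation by the automorphism
$f\mapsto\e^{-\eta's}f\bigl(s+\om'/(Nn)\bigr)$ of $U_{Nn}$ multiplies $t_\om$
by $\e^{\pm2\pi\ii\langle\om,\om'\rangle/N}$. Hence $t_\om$ is traceless unless
$\om\in N\La$, and the invariants in $Y$ have dimension $N^{-2}\dim Y>0$.

Let $G\ne0$ be an invariant. It is symmetric, and belongs to $U_n$ in each
variable. Expanding it in products of the basis elements of $U_n$, we see that
its homogeneous Taylor component $G_0$ of lowest degree has degree at most $n$
in each variable. By Lemma~\ref{box}, some monomial in $e_1(T),\dots,e_N(T)$
maps $G_0$ to a non-zero constant. By \eqref{lead}, the same monomial in
$D_1,\dots,D_N$ maps $G$ to a function which does not vanish at $0$. On the
other hand, Leibniz's rule gives
$$
D_j\bigl(f(\bar x)F\bigr)=\sum_{k\le j}\binom{N-k}{j-k}N^{k-j}
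f^{(j-k)}(\bar x)\,D_kF\,.
$$
That function is therefore a sum of elements of $\cW$ multiplied by entire
functions of $\bar x$. One of these elements does not vanish at $0$.
\end{proof}

We can now prove the part of our results which holds for all $N$ and $n$.

\begin{thm}\label{gen}
Let $\ell=n/N$ with $n\ge1$, and let $\La$ be any lattice.

{\rm(i)} The map $F\mapsto\chi_F$ embeds $\cV_E$ in the space of solutions of
\eqref{ode}. The degeneracy $\dim\cV_E$ is a multiple of $d$ and is at most
$N$.

{\rm(ii)} The operators $C_j(D_2,\dots,D_N)$ vanish on $\cV$. In particular,
every algebraic eigenvalue solves \eqref{bil}.
\end{thm}

\begin{proof}
The kernel of the map in (i) is invariant under $\tau_\om=\tau_{\om,1}$ and
the $D_j$, and its elements vanish at $0$. It is zero by
Proposition~\ref{nonv}. Taking determinants on $\cV_E$ in \eqref{heis} shows
that $\ell\dim\cV_E$ is an integer.

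For (ii), write $Q_{\chi_F}(w)=\sum_b\kappa_b(F)\,w^{n-b}$ for $F\in\cV$, so
that $\kappa_0(F)=F(0)/n!$. By \eqref{opode} and \eqref{res}, each sum
\eqref{Bj} vanishes when $E_aq_b$ is replaced by $\kappa_b(D_aF)$. The first
$n$ of these relations give, by induction,
$\kappa_b(F)=\kappa_0\bigl(q_b(D)F\bigr)$. The others then give
$\kappa_0\bigl(C_j(D)F\bigr)=0$. All elements of the invariant subspace
$C_j(D)\cV$ thus vanish at $0$, and this subspace is zero by
Proposition~\ref{nonv}.
\end{proof}

\section{Case I: $\ell$ is a positive integer}

The Lam\'e polynomials occur where the two Floquet multipliers of the Lam\'e
equation merge. We shall prove that the reduced equation detects the algebraic
eigenvalues in the same way for every $N$.

Two known properties of the system \eqref{joint} will be used
\cite{BEG97,CEO03}. First, where $\De\ne0$ it is equivalent to a compatible
first-order system for the $N!$ derivatives $\pa^\alpha\psi$ with
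$0\le\alpha_i\le N-i$, whose coefficients are polynomials in $E$. Its solution
spaces $\cS_E$ thus form a holomorphic vector bundle of rank $N!$ over
$\C^{N-1}$. Secondly, for positive integer $\ell$ all the solutions $F$ are
entire. (It is enough to know this for generic $E$, since it passes to limits
by Cauchy's formula.)

The group $S_N$ acts on $\cS_E$, and so does $\La^N$, by translation of
$\psi=\De^{-\ell}F$. The translation by $\om\ep_i$ differs from $\tau_{\om,i}$
by a constant which depends only on $\om$. We call $F\in\cS_E\setminus\{0\}$ a
{\bf Bloch solution} if
$$
\psi(x+\om\ep_i)=\mu_i(\om)\,\psi(x)
$$
for some characters $\mu_1,\dots,\mu_N$ of $\La$. Every $\cS_E$ contains a
Bloch solution, since the translations commute. Let $\Sigma_k$ be the set of
those $E$ for which there is one with at most $k$ distinct characters $\mu_i$.

\begin{lem}\label{dim}
For $1\le k<N$, the set $\Sigma_k$ is analytic, of dimension at most $k-1$.
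\end{lem}

\begin{proof}
The set $\Sigma_k$ is the image of an analytic subset of the projectivized
bundle under a proper map, and is therefore analytic. Compact analytic subsets
of $\C^{N-1}$ are finite. Hence it suffices to show that the projection
$E\mapsto(E_2,\dots,E_k)$ is proper on $\Sigma_k$.

Suppose that $R=\max_{j\ge2}|E_j|^{1/j}\to\infty$ along a sequence in
$\Sigma_k$ on which this projection is bounded. Passing to a subsequence,
$R^{-j}E_j\to e_j(p)$ for some $p\in\C^N\setminus\{0\}$ with
$e_1(p)=\dots=e_k(p)=0$. For each term choose a Bloch solution as in the
definition of $\Sigma_k$. We may assume that the same $\mu_i$ coincide along
the whole sequence.

Fix $\gamma\in\La^N$, and choose $x^0$ so that the real line $x^0+s\gamma$
avoids the zeros of $\De$. On this line the vector
$Y=(R^{-|\alpha|}\pa^\alpha\psi)$ satisfies
$$
Y'=\bigl(R\,M+o(R)\bigr)Y\,,\qquad Y(s+1)=\e^\nu\,Y(s)\,,\qquad
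\e^\nu=\prod_i\mu_i(\gamma_i)\,.
$$
Since the symbols of the $D_j$ are the $e_j$, the constant matrix $M$
represents multiplication by $\sum_i\gamma_iX_i$ in
$\C[X]/\bigl(e_j(X)-e_j(p)\bigr)$. Its eigenvalues are
$\sum_i\gamma_ip_{\pi(i)}$, with $\pi\in S_N$. Apply Parseval's identity to the
non-zero periodic function $\e^{-\nu s}Y$. It shows that the matrices
$(\nu+2\pi\ii j)/R-M$, $j\in\mathbb Z$, cannot have uniformly bounded inverses
along any subsequence. So the distance from $R^{-1}\Re\nu$ to the set of
numbers $\Re\sum_i\gamma_ip_{\pi(i)}$ tends to zero.

Along a further subsequence, $R^{-1}\sum_i\log|\mu_i(\gamma_i)|$ converges to
an additive function of $\gamma$. At each $\gamma$ it agrees with one of the
functions $\Re\sum_i\gamma_ip_{\pi(i)}$. A lattice is not a finite union of
sublattices of smaller rank, so it equals one of them identically. Thus
$\mu_a=\mu_b$ implies $p_{\pi(a)}=p_{\pi(b)}$, and $p$ has at most $k$ distinct
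components. Its first $k$ power sums vanish, and the Vandermonde determinant
gives $p=0$. This is a contradiction.
\end{proof}

When the solutions of \eqref{red} are meromorphic, the translations by $\La$
act on them by commuting matrices. The $N$ characters on the diagonal of a
triangular form of this action are the {\bf Floquet multipliers}.

\begin{thm}\label{int}
Let $\ell$ be a positive integer and $\La$ any lattice. All solutions of the
reduced equation \eqref{red} are meromorphic. The point $E$ is an algebraic
eigenvalue if and only if the $N$ Floquet multipliers of \eqref{red} coincide,
and in that case $\dim\cV_E=1$.
\end{thm}

\begin{proof}
If $E\notin\Sigma_{N-1}$, the $N!$ permutations of a Bloch solution belong to
different characters of $\La^N$, and form a basis of $\cS_E$. Such $E$ are
dense by Lemma~\ref{dim}. Hence $\cS_E$ is the regular representation of $S_N$
for every $E$. In particular $\dim\cV_E\le1$, and the subspace $\cS_E'$ of
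solutions symmetric in $x'=(x_2,\dots,x_N)$ has dimension $N$.

By Proposition~\ref{line}, the map
\begin{equation}\label{iso}
F\longmapsto\vph(u)=\si(u)^{\ell-n}F(u,0,\dots,0)
\end{equation}
sends $\cS_E'$ to the solutions of \eqref{red}. It turns the translation by
$\om\ep_1$ into the translation by $\om$. It is also injective. Indeed, let
$F\ne0$ be in its kernel, and expand $F$ in powers of $x'$ for $x_1\notin\La$.
The lowest component has positive degree. For $1\le j<N$, the part of $D_j$
which lowers the degree in $x'$ by $j$ is $e_j(T')$, where the $T'_i$ are the
Dunkl operators in $x'$. By \eqref{joint}, all the $e_j(T')$ annihilate the
lowest component. This contradicts Lemma~\ref{box} for $N-1$ variables.

Thus \eqref{iso} is bijective, and the solutions of \eqref{red} are
meromorphic. For $E\notin\Sigma_{N-1}$, symmetrizing the Bloch solutions in
$x'$ shows that the Floquet multipliers are $\mu_1,\dots,\mu_N$. By
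continuity, for every $E$ the characters of any Bloch solution are the Floquet
multipliers in some order. An element of $\cV_E\setminus\{0\}$ is a Bloch
solution with $\mu_1=\dots=\mu_N$. This proves that the condition is
necessary.

For the converse, we first claim that no Bloch solution vanishes at $0$ if
$E\notin\Sigma_{N-2}$, where $\Sigma_0=\emptyset$. Suppose that $F(0)=0$. After
a permutation, $\mu_2,\dots,\mu_N$ are distinct, so the symmetrization of $F$
in $x'$ is not zero. Its image $\vph\ne0$ under \eqref{iso} satisfies
$\vph(u+\om)=\mu_1(\om)\vph(u)$, and has order greater than $\ell-n$ at $0$. By
\eqref{ind} this order is at least $\ell+1$. Then $\vph$ is entire and has a
zero, so the residues of the elliptic function $\vph'/\vph$ have a positive
sum. This is impossible, and the claim follows.

For $E\notin\Sigma_{N-1}$ there are thus exactly $N!$ Bloch solutions
normalized by $F(0)=1$. Fix a coordinate on $\cS_E$, namely one of the
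derivatives $\pa^\alpha\psi$ at a base point. The elementary symmetric
functions of its $N!$ values are holomorphic outside $\Sigma_{N-1}$. They are
bounded near each point outside $\Sigma_{N-2}$, since otherwise a rescaled
limit would be a Bloch solution vanishing at $0$. By Lemma~\ref{dim},
$\Sigma_{N-2}$ has codimension at least two. By Riemann's extension theorems
these functions are therefore entire. Consequently, the normalized Bloch
solutions are bounded near \emph{every} point of $\C^{N-1}$.

Finally, suppose that the multipliers coincide at $E$, and approach $E$ from
outside $\Sigma_{N-1}$. A subsequence of normalized Bloch solutions converges
to a Bloch solution $F\in\cS_E$ with $F(0)=1$ and $\mu_1=\dots=\mu_N$. Its
average over $S_N$ is a non-zero element of $\cV_E$.
\end{proof}

The eigenfunction can be computed recursively from $E$. By Lemma~\ref{box} and
\eqref{lead}, the relations $h(D)F(0)=h(E)$, with $h$ running over the
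monomials of weight $k$ in $D_1,\dots,D_N$, determine its Taylor component of
degree $k$ from the previous ones. All its Taylor coefficients are thus
polynomials in $E$.

\subsection{Examples}

For $N=2$ the two multipliers are inverse to each other. They coincide when
they take only the values $\pm1$, and we recover the Lam\'e polynomials.

For $N=3$ and $\ell=1$, the adjoint of the reduced equation is
$$
f'''+(E_2-6\wp)f'+E_3f=0\,,
$$
whose solutions have at most simple poles. If the multipliers coincide, their
common value has trivial cube. When it is trivial, $f=1$ must be a solution,
so $E_3=0$. Then $f'$ obeys the Lam\'e equation with $\ell=2$, whose
multipliers are trivial exactly when $E_2^2=3g_2$.

Otherwise there is a solution $f$ with $f^3$ elliptic, which vanishes at a
point $\alpha$ of order three modulo $\La$. It has the expansion
$f=u^{-1}\exp\bigl(\kappa u-\frac12\wp(\alpha)u^2+\cdots\bigr)$. The residue of
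$f^3$ is zero, whence $3\kappa^2=\wp(\alpha)$, and the equation gives
$E_2=3\wp(\alpha)-3\kappa^2=2\wp(\alpha)$. As is classical, all nine characters
of $\La/3\La$ occur in the space $\cV$ of cubic forms. The ten algebraic
energies are therefore
$$
\cE=\pm2\sqrt{3g_2}\,,\qquad \cE=4\wp(\alpha)\quad
(3\alpha\in\La,\ \alpha\notin\La)\,.
$$

\section{Case II: $N$ and $n$ are coprime}

For $N=2$ this is the case of half-integer $\ell$. Here the critical
polynomials \eqref{crit} contain all the information about the algebraic
sector. Let $X=(X_2,\dots,X_N)$ be indeterminates, and set
$$
A=\C[X]/\bigl(C_1(X),\dots,C_{N-1}(X)\bigr)\,,\qquad
L=\frac1{N+n}\binom{N+n}{N}\,.
$$
We also introduce the determinant of divided differences
\begin{equation}\label{bez}
\Omega(X,E)=\det\left(\frac{C_i(X^{(j-1)})-C_i(X^{(j)})}{X_j-E_j}
\right)_{1\le i\le N-1,\ 2\le j\le N},
\end{equation}
where $X^{(j)}=(E_2,\dots,E_j,X_{j+1},\dots,X_N)$.

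\begin{thm}\label{cop}
Let $\ell=n/N$ with $\gcd(N,n)=1$, and let $\La$ be any lattice.

{\rm(i)} The algebra $A$ has dimension $L$, and $\cV$ is a free $A$-module of
rank $N$, with $X_j$ acting as $D_j$. In particular, the critical polynomials
generate all the relations among $D_2,\dots,D_N$ on $\cV$.

{\rm(ii)} The following are equivalent: $E$ is an algebraic eigenvalue;
$C_1(E)=\dots=C_{N-1}(E)=0$; all solutions of \eqref{ode} are meromorphic. In
that case $\dim\cV_E=N$.

{\rm(iii)} The eigenfunctions belonging to an algebraic eigenvalue $E$ are the
linear combinations of
\begin{equation}\label{formula}
\psi(x)=\De(x)^{-\ell}\;\Omega(D,E)\prod_{a=1}^n\prod_{i=1}^N
\si(z_a+\bar x-x_i)\,,\qquad z_1,\dots,z_n\in\C\,.
\end{equation}

{\rm(iv)} Except for finitely many values of the $j$-invariant of $\La$, there
are exactly $L$ algebraic eigenvalues, and the spaces $\cV_E$ span $\cV$.
\end{thm}

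\begin{proof}
Put first $g_2=g_3=0$ in the critical polynomials. Equation \eqref{bil} becomes
$PQ'=\ell P'Q$, that is, $P^n=Q^N$. By coprimality $P$ is the $N$-th power of a
linear polynomial, and $E_1=0$ forces $E=0$. Hence $g_2,g_3,C_1,\dots,C_{N-1}$
is a homogeneous regular sequence in the weighted polynomial ring
$\C[g_2,g_3,X]$. The quotient of this ring by the $C_j$ is therefore a graded
free module over $\C[g_2,g_3]$, of rank
$$
\frac{(n+1)(n+2)\cdots(n+N-1)}{2\cdot3\cdots N}=L\,.
$$
So, for every lattice, $A$ is a complete intersection of dimension $L$. In
particular it is Gorenstein: $A^*\cong A$ as an $A$-module.

By Theorem~\ref{gen}(ii), $\cV$ is an $A$-module. Let $\om,\om'$ be a basis of
$\La$. By \eqref{heis}, $\tau_\om$ and $\tau_{\om'}$ commute up to a primitive
$N$-th root of unity. Their $N$-th powers are non-zero scalars, since
$\tau_\om^N=\prod_i\tau_{\om,i}$ on $\cV$. They thus generate a full algebra of
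$N\times N$ matrices commuting with $A$, and
$$
\cV\cong\C^N\otimes M
$$
for some $A$-module $M$. By \eqref{dimV}, $\dim M=L$. By
Theorem~\ref{gen}(i), every joint eigenspace in $M$ has dimension at most one.
Equivalently, $\dim M^*/\mathfrak mM^*\le1$ for every maximal ideal
$\mathfrak m$ of $A$. Since $A$ is a finite product of local algebras,
Nakayama's lemma shows that $M^*$ is cyclic. Comparing dimensions,
$M^*\cong A$, and so $M\cong A^*\cong A$. This proves (i).

It follows that the algebraic eigenvalues are exactly the common zeros of the
$C_j$. For each of them $\dim\cV_E=N$ by Theorem~\ref{gen}(i), so the
meromorphic functions $\chi_F$ exhaust the solutions of \eqref{ode}.
Conversely, if all solutions are meromorphic, their orders at $0$ take $N$
distinct values. By \eqref{ind}, some solution $\chi$ has a pole of order
$n+1$. Then $Q_\chi$ has degree $n$, and it solves \eqref{bil} by \eqref{res}.
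This proves (ii).

If $C(E)=0$, the matrix in \eqref{bez} expresses the regular sequence $C_i(X)$
in terms of the regular sequence $X_j-E_j$. By Wiebe's lemma \cite{Wi69}, the
determinant of such a matrix generates the annihilator in $A$ of the ideal
$(X_2-E_2,\dots,X_N-E_N)$. Since $\cV$ is free, $\cV_E=\Omega(D,E)\,\cV$, which
is (iii).

For (iv) we must show that $A$ is reduced. The discriminant of its trace form
is a weighted homogeneous polynomial in $g_2,g_3$. It is therefore enough to
find one pair $(g_2,g_3)$, possibly degenerate, for which the $C_j$ have $L$
distinct common zeros. We take $(g_2,g_3)=(1/12,-1/216)$, for which
$\si(u)=2\e^{-u^2/24}\sinh(u/2)$. In view of the identity
$$
(\pa_w-\ell\pa_z)^2=\ell(\ell+1)\,\pa_z^2+(\ell+1)\,\pa_w^2
-\ell\,(\pa_z+\pa_w)^2,
$$
Eq.~\eqref{bil} is then equivalent to
\begin{equation}\label{trig}
\tilde P(z-\tfrac\ell2)\,\tilde Q(z+\tfrac12)
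=\tilde P(z+\tfrac\ell2)\,\tilde Q(z-\tfrac12)\,,
\end{equation}
where $\tilde P=\e^{-\ell(\ell+1)\pa^2/24}P$ and
$\tilde Q=\e^{-(\ell+1)\pa^2/24}Q$. These transformations are invertible and
preserve the two leading coefficients.

Consider a closed walk on the real line with $N$ steps $+\ell$ and $n$ steps
$-1$. Take the midpoints of the former steps as the roots of $\tilde P$, and
those of the latter as the roots of $\tilde Q$. Place the walk so that the
roots of $\tilde P$ add up to zero. The roots of the left side of \eqref{trig}
are the final points of the steps, and those of the right side are their
initial points. Hence \eqref{trig} holds.

By coprimality there are exactly $L$ cyclic arrangements of the steps, and no
walk meets a point twice before closing. The pair $(\tilde P,\tilde Q)$ thus
determines the step leaving each point, and with it the cyclic arrangement.
Since $P$ determines $Q$ through \eqref{rec}, we have found $L$ distinct
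zeros.
\end{proof}

Equation \eqref{bil} also relates systems with different numbers of particles.
Let $n\ge2$. Since $\si$ is odd and $q_1=0$, the substitution
$$
(P,Q)\longmapsto\bigl(\ell^{-n}Q(\ell z),\ \ell^{-N}P(\ell z)\bigr)
$$
is a bijection from the algebraic eigenvalues of $N$ particles with coupling
$n/N$ to those of $n$ particles with coupling $N/n$. As $q_2=\ell E_2$, it
divides the energies by $\ell$. This agrees with Langmann's kernel identity
for the Hamiltonians \cite{La10}, and with the symmetry known in the rational
limit \cite{Go13}.

\subsection{Examples}

For $N=2$ there is a single critical polynomial, of degree $L=\ell+1/2$. Each
of its roots is doubly degenerate, and \eqref{bez} is the Christoffel--Darboux
quotient $\bigl(C_1(X)-C_1(E)\bigr)/(X-E)$. For $\ell=3/2$ and $\ell=5/2$ the
recurrence \eqref{rec} gives, respectively,
$$
C_1=\tfrac32\bigl(E_2^2-\tfrac34g_2\bigr)\,,\qquad
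C_1=\tfrac{15}8\bigl(E_2^3-7g_2E_2-20g_3\bigr)\,.
$$
In the Jacobian form with parameter $m$ one has $g_2=\frac43(m^2-m+1)$, and the
energy is $E_2+\frac13\ell(\ell+1)(1+m)$. The first polynomial yields
$\frac54(1+m)\pm\sqrt{m^2-m+1}$. For $m=1/2$ the second yields $\frac{35}8$ and
$\frac{35}8\pm\sqrt7$. These are the values found in \cite{FGR}.

By the symmetry above, the same polynomials give the algebraic energies of
three and five particles with $\ell=2/N$. For instance, for $N=3$ and
$\ell=2/3$ we obtain $E_3=0$ and $E_2^2=g_2/3$, each level being triply
degenerate.

A case which does not reduce to two particles is $N=3$, $\ell=4/3$, where
$\dim\cV=15$. Here
$$
q_2=\tfrac43E_2\,,\qquad q_3=\tfrac43E_3\,,\qquad
q_4=\tfrac29E_2^2-\tfrac7{18}g_2\,,
$$
and the critical polynomials are
$$
C_1=\tfrac{20}9E_2E_3\,,\qquad
C_2=\tfrac4{81}\bigl(27E_3^2-6E_2^3+56g_2E_2+288g_3\bigr)\,.
$$
For a generic lattice there are thus five algebraic eigenvalues, each with
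three independent eigenfunctions \eqref{formula}. Two of them have $\cE=0$ and
$E_3^2=-32g_3/3$. The other three have $E_3=0$, and their energies are the
roots of
$$
3\,\cE^3-112\,g_2\,\cE-1152\,g_3=0\,.
$$

\frenchspacing
\end{document}
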